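\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\square$\medbreak}
\newenvironment{repstat}[1]{\medbreak\noindent{\bf #1 }\em}{\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{On centralizers of decent tori in groups\\ of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alt\i nel and Burdges that
decent tori have connected centralizers in connected groups of finite
Morley rank. It uses only the rank axioms, the descending chain
condition, and the fact that generic subsets of a connected group meet.
Cherlin's generosity and conjugacy theorems for decent tori are not
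assumed, and are recovered from the same argument.
\end{abstract}

\section{Introduction}

The Cherlin-Zil'ber conjecture predicts that infinite simple groups of
finite Morley rank are algebraic. Independently of the conjecture, one
may ask which theorems on algebraic groups follow from the formal
properties of dimension, and how directly. We consider this question
for the following classical result.

\begin{fact}[{\cite[Theorem 22.3]{hu}}]
In a connected linear algebraic group, every torus has a connected
centralizer.
\end{fact}

In the abstract setting, tori are replaced by {\em decent tori}: those
definable divisible abelian subgroups which are the definable hull of
their torsion. Alt\i nel and Burdges \cite[Theorem 1]{ab} proved the
corresponding statement, which shows that the Weyl group
$N_G(T)/C_G^\circ(T)$ acts faithfully on $T$.

\begin{theorem}\label{main}
If $G$ is a connected group of finite Morley rank and $T\leq G$ is a
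decent torus, then $C_G(T)$ is connected.
\end{theorem}

Their proof rests on Cherlin's theorem \cite{goodtori} that the
conjugates of $C_G^\circ(T)$ cover $G$ generically. It also calls on
the rigidity of tori, the lifting of torsion, the structure of the
definable hull of an element, generic types in quotients, and the
covering lemma of \cite{bbc}. It then divides into two cases, one of
which requires a compactness argument. Fr\'econ \cite{frecon} proved
the theorem for the wider class of {\em pseudo-tori}, which we do not
treat. Jaligot \cite{jalcosets} traces both proofs to the coset
arguments of \cite{cj}, and proves a general result on cosets under the
additional hypothesis that generic elements lie in connected nilpotent
subgroups.

The proof below needs none of these results. It takes place inside the
given group, without types, elementary extensions, quotients or maximal
tori. Put $H=C_G(T)$, and let $X$ be any coset of $H^\circ$ in $H$.
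There are three steps.
\begin{enumerate}
\item Almost every $y\in X$ satisfies $C_G^\circ(y)\leq H$.
\item The conjugates of these elements form a generic subset of $G$.
\item Hence one such $y$ lies in a conjugate of $H^\circ$. That
conjugate contains $T$, and induction on the rank gives $y\in H^\circ$.
\end{enumerate}

Each step has a precedent. Multiplying a generic element by a torsion
element of $T$, and then comparing powers, is an idea of Burdges and
Cherlin \cite[\S1]{bc}, carried over to cosets in \cite{ab}. The second
step is a rank computation of the kind found in \cite{jalgenerix}. An
induction resembling the third occurs in \cite[\S3]{bc}, in a lemma
attributed there to Alt\i nel. I have not been able to consult the text
of \cite{frecon}, so I claim no priority for this general plan.

The simplification lies in the first two steps. In \cite{bc} and
\cite{ab} one shows that $T$ lies in the definable hull of a generic
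element. These hulls need not be uniformly definable, which is why
types are used. We compare instead the integers $\rk C_G(x^n)$, which
depend definably on $x$. The conclusion is weaker, but it holds on a
definable set, and it suffices for a direct count of fibers. This count
is the same for every coset, including $H^\circ$ itself, so it replaces
both the case division and the appeal to Cherlin's theorem.

Section \ref{mainsec} contains the whole proof. In Section
\ref{conjsec} we deduce the theorems of \cite{goodtori} on generosity
and conjugacy.

\section{Centralizers of tori}\label{mainsec}

We begin by listing everything that is assumed. The general references
are \cite[Chapters 4 and 5]{bn} and \cite{poizat}. Definable means
definable with parameters, and the group may carry additional
structure.

\begin{fact}[{\cite[Chapter 4]{bn}}]\label{rank}
In a group of finite Morley rank, the rank is invariant under definable
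bijections, the rank of a finite union is the largest rank of its
members, and a nonempty definable set has rank $0$ exactly when it is
finite. Moreover, let $f:A\to B$ be a definable surjection and $r$ an
integer.
\begin{enumerate}
\item The set of $b\in B$ with $\rk f^{-1}(b)=r$ is definable.
\item If all fibers have rank $r$, then $\rk A=\rk B+r$. Hence, if all
fibers have rank at most $r$, then $\rk A\leq\rk B+r$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapter 5]{bn}}]\label{dcc}
A group of finite Morley rank has no infinite strictly descending chain
of definable subgroups.
\end{fact}

Thus every subset $A$ lies in a smallest definable subgroup $d(A)$, its
{\em definable hull}, and the centralizer of $A$ is that of a finite
subset of $A$. Every definable subgroup $L$ has a smallest definable
subgroup of finite index $L^\circ$, which is normal in $L$, and $L$ is
{\em connected} if $L=L^\circ$. If $K\leq L$ are definable, then
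$K^\circ\leq L^\circ$, with equality exactly when $\rk K=\rk L$.

A definable subset $Y$ of a definable set $X$ is {\em generic} in $X$
if $\rk Y=\rk X$. A definable subset $Y$ of a group $G$ is
{\em generous} if $Y^G=\bigcup_{g\in G}Y^g$ is generic in $G$.

\begin{fact}[{\cite{smallrank}; \cite[Chapter 5]{bn}}]\label{degree}
In a connected group of finite Morley rank, the intersection of
finitely many generic subsets is generic.
\end{fact}

By translation, the same holds in a coset of a connected definable
subgroup. We also need two standard remarks on divisible groups, whose
proofs we include.

\begin{lemma}\label{divisible}
Let $A$ be a divisible abelian subgroup, not necessarily definable, of
a group $G$ of finite Morley rank.
\begin{enumerate}
\item If $L$ is a definable subgroup containing $A$, then
$A\leq L^\circ$.
\item $A$ has only finitely many elements of each finite order.
\end{enumerate}
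\end{lemma}
\proof
The image of $A$ in $L/L^\circ$ is finite and divisible, hence trivial.
For the second point, $d(A)$ is abelian since it lies in $Z(C_G(A))$.
For $n\geq1$, the image of the endomorphism $x\mapsto x^n$ of $d(A)$ is
a definable subgroup containing $A$, so it is $d(A)$. The kernel
therefore has rank $0$.
\qed

For the rest of this section, $G$ is a group of finite Morley rank, $T$
is a decent torus of $G$, and $H=C(T)$. Centralizers without a
subscript are taken in $G$. By Lemma \ref{divisible}, $T\leq H^\circ$.
An element whose centralizer contains the torsion of $T$ centralizes
its definable hull $T$. So Fact \ref{dcc} provides elements
$t_1,\ldots,t_k\in T$ of finite order such that
\[ H=C(t_1,\ldots,t_k). \]

The first of our two main lemmas carries the essential idea.

\begin{lemma}\label{regular}
Every coset $X$ of $H^\circ$ in $H$ has a generic subset $Y$ such that
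$C^\circ(y)\leq H$ for all $y\in Y$.
\end{lemma}
\proof
For each $n\geq1$, the value of $\rk C(x^n)$ partitions $X$ into
finitely many definable sets. So it has a constant value $r_n$ on some
generic subset $X_n$ of $X$. As $r_n\leq\rk G$, we may choose $m$ with
$r_m$ maximal.

Let $t$ be one of the $t_i$. Write $t=s^m$ with $s\in T$, and let $n$
be the order of $s$, which is finite. Since $s\in H^\circ$, we have
$Xs^{-1}=X$, so by Fact \ref{degree} the set
\[ Y_t=X_ms^{-1}\cap X_{mn} \]
is generic in $X$. Let $y\in Y_t$. As $y$ commutes with $s$, we have
$(ys)^m=y^mt$ and $(y^mt)^n=y^{mn}$. Thus $C(y^mt)\leq C(y^{mn})$, and
the ranks of these groups are $r_m$ and $r_{mn}$ respectively. By the
choice of $m$ the two ranks are equal, whence
\[ C^\circ(y)\leq C^\circ(y^{mn})=C^\circ(y^mt). \]
So $C^\circ(y)$ centralizes both $y$ and $y^mt$, and therefore $t$. The
set $Y=Y_{t_1}\cap\cdots\cap Y_{t_k}$ is as required.
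\qed

The second is a count of fibers.

\begin{lemma}\label{generous}
Let $Y$ be a generic subset of $H$ such that $C^\circ(y)\leq H$ for all
$y\in Y$. Then $Y$ is generous in $G$.
\end{lemma}
\proof
Consider the map $Y\times G\to Y^G$ sending $(y,g)$ to $y^g$. Its fiber
over $a$ is in definable bijection with $E=\{g\in G: a\in Y^g\}$.

Let $g\in E$. Then $a$ centralizes $T^g$, so Lemma \ref{divisible} and
the hypothesis on $Y$ give
\[ T^g\leq C^\circ(a)\leq H^g=C(T^g). \]
Thus all the $T^g$ with $g\in E$ are central in $C^\circ(a)$, and
together they generate a divisible abelian group. By the second part of
Lemma \ref{divisible}, the tuple $(t_1^g,\ldots,t_k^g)$ takes only
finitely many values as $g$ ranges over $E$. This tuple determines the
coset $Hg$, so $\rk E\leq\rk H$.

Fact \ref{rank} now gives $\rk Y+\rk G\leq\rk Y^G+\rk H$. Since
$\rk Y=\rk H$, the set $Y^G$ is generic in $G$.
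\qed

\begin{repstat}{Theorem \ref{main}}
If $G$ is a connected group of finite Morley rank and $T\leq G$ is a
decent torus, then $C_G(T)$ is connected.
\end{repstat}
\proof
We argue by induction on $\rk G$. We may assume $H^\circ<G$, so that
$\rk H^\circ<\rk G$. Let $X$ be a coset of $H^\circ$ in $H$, and take
$Y\subseteq X$ as in Lemma \ref{regular}. By Lemma \ref{generous}, $Y$
is generous. The same two lemmas, applied to the trivial coset, show
that $H^\circ$ is generous. As $G$ is connected, Fact \ref{degree}
yields some $y\in Y$ lying in a conjugate $K=(H^\circ)^g$.

Now $y$ centralizes $T^g$, so $T^g\leq C^\circ(y)\leq H$. This says
that $T$ and $T^g$ commute. Hence $T\leq H^g$, and $T\leq K$ by Lemma
\ref{divisible}. By induction $C_K(T)$ is connected, so
$y\in C_K(T)\leq H^\circ$. Therefore $X=H^\circ$.
\qed

\section{Conjugacy of tori}\label{conjsec}

No result of \cite{goodtori} was used above, so the following is an
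independent proof of Cherlin's theorems.

\begin{cor}[Cherlin \cite{goodtori}]
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item For every decent torus $T$ of $G$, the group $C^\circ(T)$ is
generous in $G$.
\item Any two maximal decent tori of $G$ are conjugate.
\end{enumerate}
\end{cor}
\proof
The first point is Lemmas \ref{regular} and \ref{generous} for the
trivial coset; neither lemma requires $G$ to be connected.

For the second, all decent tori lie in $G^\circ$, so we may assume $G$
connected. Let $S$ and $T$ be maximal decent tori, and take
$Y\subseteq C^\circ(T)$ as in Lemma \ref{regular}. Both $Y$ and
$C^\circ(S)$ are generous, so some $y\in Y$ centralizes a conjugate
$S^g$. Then $S^g\leq C^\circ(y)\leq C(T)$. The product $TS^g$ is thus
definable, divisible and abelian, and the definable hull of its torsion
contains both factors. So it is a decent torus, and maximality gives
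$T=TS^g=S^g$.
\qed

\end{document}
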